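\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\dot H^s}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Energy-supercritical NLS: scattering by weak compactness]
{Energy-supercritical NLS:\\ scattering by weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip and Visan proved that, for two families of defocusing energy-supercritical Schr\"odinger
equations in dimensions $d\geq5$, a bound on the critical Sobolev norm implies global existence and a
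uniform spacetime bound. We give a short, self-contained proof that treats both families at once.
It needs no stability theory, profile decomposition, or minimal counterexample.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+\Delta u=F(u),\qquad F(u)=|u|^pu,
\end{equation}
on $\R^d$, $d\geq5$, with an energy-supercritical power $p>\frac4{d-2}$. The transformations
\begin{equation}\label{sym}
u(t,x)\mapsto\lambda^{2/p}u(t_0+\lambda^2t,\,x_0+\lambda x)
\end{equation}
preserve both the equation and the $L^\infty_t\Hs_x$ norm, where
$$
s:=\tfrac d2-\tfrac2p>1
$$
is the \emph{critical regularity}. We regard $\Hs(\R^d)$ as a subspace of $L^{dp/2}(\R^d)$.

\begin{definition}[Solution]
Put $q:=\frac{p(d+2)}2$ and $S_I(u):=\int_I\int_{\R^d}|u|^q\,dx\,dt$. A \emph{solution} on an interval
$I$ is a continuous map $u:I\to\Hs$ such that $S_J(u)<\infty$ for each compact $J\subset I$ and
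$$
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau
\qquad\text{for } t_0,t\in I.
$$
It has \emph{maximal lifespan} if it is not the restriction of a solution on a larger interval.
It \emph{scatters} if $I=\R$ and $e^{-it\Delta}u(t)$ converges in $\Hs$ as $t\to\pm\infty$.
\end{definition}

When $s=1$, the energy controls the critical norm and every solution scatters; see
\cite{Bourgain,CKSTT,Tao-radial,Visan}. When $s>1$, solutions can blow up \cite{MRRS}, and one asks
whether scattering holds for those that stay bounded in $\Hs$. Kenig and Merle \cite{KM-half} obtained
the first result of this kind, at $s=\frac12$. Killip and Visan \cite{KV} obtained the first with $s>1$.
Their range was later enlarged by Zhao \cite{Zhao} and by Li and Li \cite{LiLi}; for four dimensions,
see \cite{MMZ}.

To our knowledge, all existing proofs in this setting pass through a minimal counterexample, as in
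\cite{KM,Keraani}. In \cite{KV}, constructing it takes a linear profile decomposition, the decoupling of
nonlinear profiles, and two stability theorems, one of them set in exotic Strichartz spaces. The
counterexample is then sorted into three scenarios, which are excluded in turn. Our purpose is to show
that none of this is needed for the following theorem.

\begin{theorem}[Spacetime bounds]\label{T:main}
Let $d\geq5$ and $p>\frac4{d-2}$. If $p$ is not an even integer, assume that $s<1+p$. Then there is a
function $C:[0,\infty)\to[0,\infty)$ such that every maximal-lifespan solution
$u\in L^\infty_t\Hs_x$ of \eqref{nls} is global, scatters, and satisfies
$$
S_\R(u)\leq C\bigl(\|u\|_{L^\infty_t\Hs_x}\bigr).
$$
\end{theorem}

This contains both main results of \cite{KV}. Theorem~1.4 there is the case $p=2$. Theorem~1.5 there
assumes $1<s<\frac32$ for $d=5,6$, in which case $p>1$. For $d\geq7$ it assumes
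$1<s<\frac14\bigl(d+2-\sqrt{(d-2)^2-16}\bigr)$, which gives $(s-1)(d-2s)<2$, that is, $s<1+\frac p2$.
The wider range in Theorem~\ref{T:main} is the one anticipated in the introduction of \cite{KV}.

Beyond textbook real and functional analysis, we use only the linear estimates
\eqref{bernstein}--\eqref{strichartz}. In particular, the local theory, the nonlinear estimate and the
Morawetz inequality are all proved below.

\subsection{Outline of the proof of Theorem~\ref{T:main}}

Fix $M>0$. We work in a class of functions that is closed under weak limits and is therefore compact.

\begin{definition}[Weak solution]\label{D:weak}
A \emph{weak solution} is a weakly continuous map $u:\R\to\Hs$ with $\sup_t\|u(t)\|_{\Hs}\leq M$ such
that, for some measurable $\kappa:\R\to[0,1]$,
\begin{gather}
iu_t+\Delta u=\kappa(t)F(u),\label{weak}\\
\partial_t\rho+\partial_kj_k=0,\qquad
\partial_tj_k+\partial_lT_{kl}-\partial_k\Delta\rho+\partial_k\Pi=0\label{laws}
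\end{gather}
in the sense of distributions. Here repeated indices are summed and
$$
\rho=|u|^2,\quad j_k=2\Im(\bar u\,\partial_ku),\quad
T_{kl}=4\Re(\partial_k\bar u\,\partial_lu),\quad \Pi=\tfrac{2p}{p+2}\,\kappa|u|^{p+2}.
$$
We will see that $e^{-it\Delta}u(t)$ has weak limits $u^\pm\in\Hs$ as $t\to\pm\infty$. We call $u$
\emph{non-radiative} if $u^+=u^-=0$.
\end{definition}

The coefficient $\kappa$ lets us switch off the nonlinearity outside an interval, so we never have to
keep track of lifespans. The conservation laws \eqref{laws} survive weak limits because $s>1$; here
supercriticality works in our favour. The proof consists of three statements.

\begin{theorem}[Reduction to non-radiative solutions]\label{T:reduct}
Suppose that $S_J(u)$ takes arbitrarily large values as $u$ ranges over the solutions on compact
intervals $J$ with $\sup_J\|u(t)\|_{\Hs}\leq M$. Then there is a nonzero non-radiative weak solution.
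\end{theorem}

\begin{theorem}[The largest scale]\label{T:top}
If there is a nonzero non-radiative weak solution, then for each $\eta>0$ there is one whose
Littlewood--Paley pieces obey
\begin{equation}\label{small}
N^{-2/p}\|u_N\|_{L^\infty_{t,x}(\R\times\R^d)}\leq\eta\qquad\text{for all } N\leq1.
\end{equation}
\end{theorem}

\begin{theorem}[Liouville theorem]\label{T:liouville}
There is $\eta=\eta(d,p,M)>0$ such that every non-radiative weak solution obeying \eqref{small} is zero.
\end{theorem}

Together these show that $S_J(u)\leq C(M)$ for all solutions as in Theorem~\ref{T:reduct}. By monotone
convergence the same bound holds on non-compact intervals, and Theorem~\ref{T:main} then follows from
the continuation criterion, Proposition~\ref{P:continue}.

In \cite{KV}, the absence of radiation and the smallness of low frequencies both come from minimality.
We obtain the first by averaging over many bubbles (Section~\ref{S:reduct}) and the second by choosing
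a nearly largest bubble (Section~\ref{S:top}). We then show that these two properties suffice, without
any strong compactness. They imply finite mass (Section~\ref{S:mass}), after which the Morawetz
inequality forces the mass to vanish (Section~\ref{S:liouville}).

Several ideas are borrowed. The extraction of bubbles is due to Bourgain \cite{Bourgain}, and our
averaging is a variant of Tao's removal of exceptional intervals \cite{Tao-radial}. The radiation states
$u^\pm$ are as in \cite{Tao-attractor}. Weak limits are paired with rigidity theorems in
\cite{MM,DKM}, where the limits are shown to have a compactness property. Section~\ref{S:top} combines
a blowup limit that vanishes on a time slice, as in \cite{ESS}, the finite-time argument of
\cite[\S5]{KV}, and a point selection of the kind used in \cite{KTV,PQS}. The two-step route to finite
mass, first a better Lebesgue exponent and then the double Duhamel formula of
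\cite{CKSTT,Tao-attractor}, is due to Killip and Visan \cite{KV-focusing,KV}. We follow their second
step. For the first, one superlinear inequality replaces their dimension-dependent recurrence and
acausal Gronwall lemma. The interaction Morawetz inequality comes from \cite{CKSTT-interact}; see
\cite{Visan} for high dimensions.

\section{Notation and useful lemmas}

\subsection{Some notation}
Constants implicit in $\lesssim$ may depend on $d$, $p$, $M$ and the exponents involved; other
dependence is shown by subscripts. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$ and
$\langle x\rangle=(1+|x|^2)^{1/2}$. The letters $N$ and $L$ denote powers of $2$, and we use \eqref{sym}
only when $\lambda$ is a power of $2$. We set
$$
w:=\tfrac{2(d+2)}d,\qquad\text{so that}\qquad 2<w<q\quad\text{and}\quad\tfrac1{w'}=\tfrac pq+\tfrac1w.
$$
We also fix $\sigma>s$, taking $\sigma<1+p$ if $p$ is not an even integer.

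Let $\varphi:\R^d\to[0,1]$ be smooth and radial, equal to $1$ for $|\xi|\leq1$ and to $0$ for
$|\xi|\geq2$. Let $P_{\leq N}$ be the Fourier multiplier with symbol $\varphi(\xi/N)$, and put
$P_N=P_{\leq N}-P_{\leq N/2}$ and $P_{>N}=1-P_{\leq N}$. We write $f_N=P_Nf$, and so on. Thus
$f_N=\psi_N*f$, where $\psi_N(x)=N^d\psi_1(Nx)$ is a Schwartz function.

\subsection{Linear estimates}
If $\hat g$ is supported in $\{|\xi|\leq2N\}$, Bernstein's inequalities state that
\begin{equation}\label{bernstein}
\|\nabla g\|_a\lesssim N\|g\|_a,\qquad \|g\|_b\lesssim N^{\frac da-\frac db}\|g\|_a
\qquad(1\leq a\leq b\leq\infty).
\end{equation}
Combining these with the dispersive estimate and unitarity on $L^2$ gives, for such $g$,
\begin{equation}\label{dispersive}
\|e^{it\Delta}g\|_{a'}\lesssim\min\{N^2,|t|^{-1}\}^{\frac da-\frac d2}\|g\|_a\qquad(1\leq a\leq2).
\end{equation}
We need one Strichartz estimate \cite{Strichartz,KT}: if $iv_t+\Delta v=G$ on $J\times\R^d$ and
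$t_0\in J$, then
\begin{equation}\label{strichartz}
\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^w_{t,x}}\lesssim\|v(t_0)\|_2+\|G\|_{L^{w'}_{t,x}}.
\end{equation}
Accordingly, we define
$$
\|v\|_{X(J)}:=\Bigl(\sum_NN^{2s}\|v_N\|_{L^w_{t,x}(J\times\R^d)}^2\Bigr)^{1/2},
\qquad\text{so that}\quad\|e^{it\Delta}f\|_{X(\R)}\lesssim\|f\|_{\Hs}.
$$

\subsection{Basic harmonic analysis}
The first lemma takes the place of all fractional product and chain rules. It is a composition estimate
of Besov type, related to those in \cite{CW} and to the nonlinear Bernstein inequality used in \cite{KV}.

\begin{lemma}[Nonlinear estimate]\label{L:nonlinear}
Let $1<b,r<\infty$ and $\frac1a=\frac pb+\frac1r\leq1$. For $f\in\Hs\cap L^b$,
\begin{equation}\label{nonlinear}
\|P_NF(f)\|_a\lesssim\|f\|_b^p\sum_L\min\{1,(L/N)^\sigma\}\|f_L\|_r.
\end{equation}
In particular, for $0<\alpha\leq s$,
\begin{equation}\label{besov}
\|P_NF(f)\|_a\lesssim N^{-\alpha}\|f\|_b^p\,\sup_LL^\alpha\|f_L\|_r.
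\end{equation}
\end{lemma}

\begin{proof}
Let $k=\lceil p\rceil$ and $v=f_{\leq cN}$, where $c<\frac1{4(k+1)}$ is a fixed power of $2$. By
H\"older's inequality, $\|F(f)-F(v)\|_a\lesssim\|f\|_b^p\|f_{>cN}\|_r$, so it remains to estimate
$P_NF(v)$. Any polynomial in $v,\bar v$ of degree at most $k+1$ has Fourier support in $\{|\xi|<N/2\}$
and is annihilated by $P_N$. If $p$ is an even integer, this shows that $P_NF(v)=0$.

Otherwise, let $Q_z$ be the Taylor polynomial of $F$ at $z\in\C$ of degree $k$. The $k$th derivatives of
$F$ are smooth away from $0$ and homogeneous of degree $1+p-k\in(0,1]$, hence globally H\"older
continuous of that order. Thus $|F(z')-Q_z(z')|\lesssim|z'-z|^{1+p}$, and
\begin{align*}
|P_NF(v)(x)|&=\Bigl|\int\psi_N(y)\bigl[F(v(x-y))-Q_{v(x)}(v(x-y))\bigr]dy\Bigr|\\
&\lesssim\int|\psi_N(y)|\,|v(x-y)-v(x)|^{1+p}\,dy.
\end{align*}
Put $m=(1+p)a$. Since $\|v(\cdot-y)-v\|_m\leq|y|\,\|\nabla v\|_m$, we obtain
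$$
\|P_NF(v)\|_a\lesssim\bigl(N^{-1}\|\nabla v\|_m\bigr)^{1+p}
\lesssim\Bigl(\sum_{L\leq N}\tfrac LN\|f_L\|_m\Bigr)^{1+p}
\lesssim\sum_{L\leq N}\bigl(\tfrac LN\bigr)^\sigma\|f_L\|_m^{1+p}.
$$
The last step is H\"older's inequality in $L$ and uses $\sigma<1+p$. Finally,
$\|f_L\|_m^{1+p}\lesssim\|f\|_b^p\|f_L\|_r$.
\end{proof}

The second lemma is a refined Sobolev inequality \cite{GMO}, proved by Hedberg's method \cite{Hedberg}.

\begin{lemma}[Refined Sobolev]\label{L:refined}
Let $\beta(f):=\sup_NN^{-2/p}\|f_N\|_\infty$. Then $\beta(f)\lesssim\|f\|_{\Hs}$ and
\begin{align}
\|f\|_{dp/2}^p&\lesssim\beta(f)^{2sp/d}\,\|f\|_{\Hs}^{4/d},\label{refined1}\\
S_J(u)&\lesssim\sup_{t\in J}\beta(u(t))^{q-w}\,\|u\|_{X(J)}^w.\label{refined2}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{bernstein}. With $g(x)=\sup_NN^s|f_N(x)|$, we have
$$
|f|\leq\sum_N\min\{N^{2/p}\beta(f),\,N^{-s}g\}\lesssim\beta(f)^{\frac{2s}d}g^{\frac4{dp}}
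$$
almost everywhere. Raise this to the power $\frac{dp}2$ or $q$; the power of $g$ becomes $r=2$ or $r=w$,
respectively. Now use $g^r\leq\sum_N(N^s|f_N|)^r$, integrate, and recall that $\ell^2\subset\ell^w$.
\end{proof}

\section{Local theory}

We need Strichartz bounds, compactness and a continuation criterion. Uniqueness and continuous
dependence play no role.

Let $h(\lambda)=\min\{\lambda^{-s},\lambda^{\sigma-s}\}$. By \eqref{nonlinear} and H\"older's inequality
in time, on $J\times\R^d$ we have
\begin{equation}\label{envelope}
N^s\|P_NF(u)\|_{L^{w'}_{t,x}}\lesssim S_J(u)^{p/q}\sum_Lh(L/N)\,L^s\|u_L\|_{L^w_{t,x}}.
\end{equation}
As $h$ is summable over the powers of $2$, Young's inequality and \eqref{strichartz} give, for $t_0\in J$,
\begin{equation}\label{duhamelX}
\Bigl\|\int_{t_0}^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau\Bigr\|_{L^\infty_t\Hs_x\cap X(J)}
\lesssim S_J(u)^{p/q}\|u\|_{X(J)}.
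\end{equation}
If the right side is finite, applying this on short subintervals shows that the integral is continuous
in $\Hs$.

\begin{lemma}[Strichartz bound]\label{L:X}
There is $\eta_0>0$ such that every solution on a compact interval $J$ with
$\sup_J\|u(t)\|_{\Hs}\leq M$ and $S_J(u)\leq\eta_0$ obeys $\|u\|_{X(J)}\lesssim1$.
\end{lemma}

\begin{proof}
Fix $t_0\in J$ and put $x_N=N^s\|u_N\|_{L^w_{t,x}}$ and $y_N=N^s\|u_N(t_0)\|_2$. By \eqref{strichartz}
and \eqref{envelope}, $x\leq Cy+\mathcal Hx$, where $(\mathcal Hx)_N=C\eta_0^{p/q}\sum_Lh(L/N)x_L$.
By \eqref{bernstein}, $x_N\lesssim_JN^{d/(d+2)}\leq1+N$. Since $s>1$, for small $\eta_0$ the positive
operator $\mathcal H$ has norm at most $\frac12$ both on $\ell^2$ and with respect to the norm
$\sup_N|x_N|/(1+N)$. Iteration therefore gives $x\leq C\sum_{n\geq0}\mathcal H^ny$, and so
$\|x\|_{\ell^2}\leq2C\|y\|_{\ell^2}$.
\end{proof}

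\begin{lemma}[Solutions are weak solutions]\label{L:extend}
Let $u$ be a solution on a compact interval $J$ with $\sup_J\|u(t)\|_{\Hs}\leq M$. Continue $u$ by the
free evolution on both sides of $J$. The result is a weak solution with $\kappa=1_J$.
\end{lemma}

\begin{proof}
Only \eqref{laws} needs proof. The function $v=u_{\leq N}$ is smooth in $x$, Lipschitz in $t$, and
solves $iv_t+\Delta v=G:=\kappa P_{\leq N}F(u)$. By direct computation, its densities obey
\begin{align*}
\partial_t\rho+\partial_kj_k&=2\Im(\bar vG),\\
\partial_tj_k+\partial_lT_{kl}-\partial_k\Delta\rho&=4\Re(\bar G\,\partial_kv)-2\partial_k\Re(\bar vG).
\end{align*}
Let $N\to\infty$. The densities converge in $L^1_\loc$ to those of $u$, because $s>1$. Subdividing $J$
and using Lemma~\ref{L:X}, we get $\|u\|_{X(J)}<\infty$. Hence $v\to u$ and $\nabla v\to\nabla u$ in
$L^w_\loc(J\times\R^d)$. Moreover, $G$ and $F(v)$ both tend to $F(u)$ in $L^{q/(1+p)}(J\times\R^d)$, and
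so in $L^{w'}_\loc$. Thus we may replace $G$ by $\kappa F(v)$, up to errors that tend to zero as
distributions. The right sides then become $0$ and $-\frac{2p}{p+2}\kappa\,\partial_k|v|^{p+2}$, and the
latter tends to $-\partial_k\Pi$.
\end{proof}

Now let $u$ be any weak solution. As $\frac{dp}2>p+2$, the function $F(u(t))$ is bounded in
$L^{dp/(2p+2)}$ with exponent greater than $1$. So we may test \eqref{weak} against Schwartz functions,
which gives
\begin{equation}\label{duhamel}
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^t\kappa(\tau)e^{i(t-\tau)\Delta}F(u(\tau))\,d\tau.
\end{equation}
By \eqref{besov} with $b=\frac{dp}2$, $r=2$ and $\alpha=s$,
\begin{equation}\label{Fbound}
\|P_NF(u(t))\|_{\frac{2d}{d+4}}\lesssim N^{-s}.
\end{equation}
In particular, \eqref{weak} and \eqref{bernstein} show that $t\mapsto u_N(t)$ is globally Lipschitz in
$L^2\cap L^\infty$.

\begin{lemma}[Compactness]\label{L:compact}
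The limits $u^\pm$ exist for every weak solution $u$. Every sequence $u^n$ of weak solutions has a
subsequence that converges to a weak solution $u$, in the sense that
$$
(u^n)^\pm\rightharpoonup u^\pm\qquad\text{and}\qquad
u^n(t_n)\rightharpoonup u(t)\quad\text{whenever }t_n\to t\in\R,
$$
weakly in $\Hs$, while the coefficients $\kappa^n$ converge weak-$*$ to $\kappa$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the closed ball of radius $M$ in $\Hs$ with the weak topology. It is compact, and it
is metrized by the $L^2$-pairings with countably many $\phi$ such that
$\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$. For such $\phi$ and any weak solution $u$, the estimates
\eqref{duhamel}, \eqref{Fbound} and \eqref{dispersive} give
$$
\Bigl|\frac d{dt}\langle e^{-it\Delta}u(t),\phi\rangle\Bigr|
\lesssim_\phi\|e^{it\Delta}\phi\|_{\frac{2d}{d-4}}\lesssim_\phi\langle t\rangle^{-2}.
$$
So the maps $t\mapsto e^{-it\Delta}u(t)$ extend to an equicontinuous family from $[-\infty,\infty]$ to
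$\mathcal B$. The Arzel\`a--Ascoli and Banach--Alaoglu theorems provide the stated limits.

Since $s>1$ and $p+2<\frac{dp}2$, Rellich's theorem shows that $u^n(t)\to u(t)$ strongly in
$H^1_\loc\cap L^{p+2}_\loc$ for each $t$, with bounds uniform in $t$. Hence $F(u^n)$, $|u^n|^{p+2}$ and
the densities $\rho,j,T$ converge in $L^1_\loc(\R\times\R^d)$. Therefore \eqref{weak} and \eqref{laws}
pass to the limit.
\end{proof}

We will use two consequences without comment. First, $P_Nu^n(t_n,x)\to P_Nu(t,x)$ for all $N$ and $x$.
Second, limits of non-radiative weak solutions are non-radiative. Note also that \eqref{sym} preserves
weak solutions and transforms the free waves $e^{it\Delta}u^\pm$ by the same rule as $u$.

\begin{proposition}[Continuation]\label{P:continue}
Let $u$ be a maximal-lifespan solution on $I$ with $\sup_I\|u(t)\|_{\Hs}\leq M$ and $S_I(u)<\infty$.
Then $I=\R$ and $u$ scatters.
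\end{proposition}

\begin{proof}
Lemma~\ref{L:X}, subdivision and monotone convergence give $\|u\|_{X(I)}<\infty$. By \eqref{duhamelX},
$e^{-it\Delta}u(t)$ converges in $\Hs$ at both ends of $I$. It remains to show that every $f$ with
$\|f\|_{\Hs}\leq M$ is the value at time $0$ of a solution on some $J=[-T,T]$, for then $u$ could be
continued past any finite endpoint.

We use the contraction argument of \cite{CW}. Given a small $\delta>0$, choose $T$ so that
$\|e^{it\Delta}f\|_{X(J)}\leq\delta$. Then $f^n:=P_{>2^{-n}}f$ lies in $L^2$, and
$\|e^{it\Delta}f^n\|_{X(J)}\leq2\delta$ for large $n$. The set
$$
\bigl\{v\in L^w(J\times\R^d):\ \|v\|_{L^\infty_t\Hs_x}\leq2M,\ \|v\|_{X(J)}\leq3\delta\bigr\}
$$
is complete in the $L^w_{t,x}$ metric. On this set $S_J(v)^{p/q}\lesssim\delta^{4/d}$ by
\eqref{refined2}, so
$\|F(v)-F(\tilde v)\|_{L^{w'}_{t,x}}\lesssim\delta^{4/d}\|v-\tilde v\|_{L^w_{t,x}}$. By
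\eqref{strichartz} and \eqref{duhamelX}, the Duhamel map with data $f^n$ is a contraction of this set
once $\delta$ is small in terms of $d,p,M$. Its fixed point $v^n$ is a solution on $J$.

Apply Lemmas~\ref{L:extend} and~\ref{L:compact} to $v^n$, with $2M$ in place of $M$. The limit $v$ has
$v(0)=f$ and obeys \eqref{duhamel} with $\kappa=1_J$. Fatou's lemma gives $\|v\|_{X(J)}\leq3\delta$.
Thus $S_J(v)<\infty$ by \eqref{refined2}, and $v$ is continuous in $\Hs$ by \eqref{duhamelX}.
\end{proof}

\section{Reduction to non-radiative solutions}\label{S:reduct}

A solution with large scattering size has many bubbles, and a free wave can be substantial near only a
few of them. We rescale around one of the others.

\begin{proof}[Proof of Theorem~\ref{T:reduct}]
Let $n\geq1$. By hypothesis there is a solution $u$ on a compact interval, bounded by $M$ in $\Hs$, and
there are subintervals $J_1,\dots,J_n$ with disjoint interiors such that $S_{J_k}(u)=\eta_0$. Extend $u$
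as in Lemma~\ref{L:extend}.

We first find a bubble in each $J_k$. By \eqref{bernstein},
$S_{J_k}(u_{\leq L})\lesssim L^2|J_k|$. We may therefore choose $L\sim|J_k|^{-1/2}$ so that
$S_{J_k}(u_{>L})\gtrsim1$. By Lemma~\ref{L:X}, $\|u_{>L}\|_{X(J_k)}\lesssim1$. Applying \eqref{refined2}
to $u_{>L}$, we find $t_k\in J_k$, $x_k\in\R^d$ and $N_k\geq L$ with
\begin{equation}\label{bubble}
N_k^{-2/p}|u_{N_k}(t_k,x_k)|\geq c_0\qquad\text{and}\qquad|J_k|\gtrsim N_k^{-2},
\end{equation}
where $c_0=c_0(d,p,M)>0$. Thus the weak solutions
$$
u^k(t,x):=N_k^{-2/p}u(t_k+N_k^{-2}t,\,x_k+N_k^{-1}x)
$$
satisfy $|P_1u^k(0,0)|\geq c_0$.

We measure the radiation of a weak solution $v$ by
$$
D(v):=\sum_\pm\sum_L\min\{L,L^{-1}\}\int_0^1L^{sw}\|P_Le^{it\Delta}v^\pm\|_w^w\,dt.
$$
Undoing the rescalings gives
$$
\sum_{k=1}^nD(u^k)=\sum_\pm\sum_L\int_\R W(t,L)\,L^{sw}\|P_Le^{it\Delta}u^\pm\|_w^w\,dt,
$$
where
$$
W(t,L)=\sum_{k=1}^n\min\bigl\{\tfrac L{N_k},\tfrac{N_k}L\bigr\}\,1_{[t_k,\,t_k+N_k^{-2}]}(t).
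$$
Fix $t$ and $N$. If an index $k$ with $N_k=N$ contributes to $W(t,L)$, then $J_k$ meets $[t-N^{-2},t]$.
These intervals have disjoint interiors and length $\gtrsim N^{-2}$, so there are $O(1)$ of them.
Summing over $N$ gives $W\lesssim1$. Consequently
$$
\sum_{k=1}^nD(u^k)\lesssim\sum_\pm\|e^{it\Delta}u^\pm\|_{X(\R)}^w\lesssim1.
$$

So for every $n$ there is a weak solution $v^n$ with $|P_1v^n(0,0)|\geq c_0$ and $D(v^n)\lesssim1/n$.
Let $v$ be a limit given by Lemma~\ref{L:compact}. Then $|P_1v(0,0)|\geq c_0$, and $D(v)=0$ by Fatou's
lemma. Hence $v\neq0$ and $v^\pm=0$.
\end{proof}

\section{The largest scale}\label{S:top}

The following criterion will be used twice, here and in Section~\ref{S:mass}.

\begin{lemma}[Criterion for finite mass]\label{L:descent}
Let $u$ be a weak solution and $I$ an interval. Let $\eps>0$, $1<b<\infty$ and
$\frac1a=\frac pb+\frac12\leq1$. With all norms on $I\times\R^d$, suppose that $u\in L^\infty_tL^b_x$ and
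\begin{equation}\label{gain}
\|u_N\|_{L^\infty_tL^2_x}\lesssim_IN^\eps\|P_NF(u)\|_{L^\infty_tL^a_x}\qquad\text{for }N\leq1.
\end{equation}
Then $\sum_N\|u_N\|_{L^\infty_tL^2_x}<\infty$, and $\|u(t)\|_2$ is constant on $I$.
\end{lemma}

\begin{proof}
Call $\alpha\in(0,s]$ \emph{good} if $\sup_NN^\alpha\|u_N\|_{L^\infty_tL^2_x}<\infty$. Certainly $s$ is
good. If $\alpha$ is good, then \eqref{gain} and \eqref{besov} give
$$
\|u_N\|_{L^\infty_tL^2_x}\lesssim_{u,I}\min\{N^{\eps-\alpha},N^{-s}\}.
$$
So every $\alpha'\in(0,s]$ with $\alpha'\geq\alpha-\eps$ is good. After finitely many steps we reach a
good $\alpha<\eps$, for which the displayed bound is summable. It follows that
$u\in L^\infty_tH^1_x$, and so $j\in L^\infty_tL^1_x$. Testing the first law in \eqref{laws} against
$\varphi(x/R)$ and sending $R\to\infty$ shows that the mass is constant.
\end{proof}

\begin{lemma}[Zero data]\label{L:zero}
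A weak solution with $u(0)=0$ vanishes identically.
\end{lemma}

\begin{proof}
On $I=[-T,T]$, \eqref{duhamel} and \eqref{bernstein} give
$\|u_N\|_{L^\infty_tL^2_x}\lesssim TN^2\|P_NF(u)\|_{L^\infty_tL^{2d/(d+4)}_x}$. Apply
Lemma~\ref{L:descent} with $b=\frac{dp}2$ and $\eps=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:top}]
Let $u\neq0$ be non-radiative, and consider the set of bubbles
$$
E:=\bigl\{(t,N):\ N^{-2/p}\|u_N(t)\|_\infty>\eta\bigr\}.
$$
After decreasing $\eta$ and translating in time, we may assume that $E$ contains a point with $t=0$.
For $\eps>0$, put
$$
H_\eps:=\sup_{(t,N)\in E}\bigl(N^{-2}-\eps|t|\bigr)>0.
$$

We claim that $H_\eps<\infty$. If not, there are $(t_n,N_n)\in E$ with $N_n\to0$ and
$N_n^2|t_n|\leq1/\eps$. We may assume that $N_n^2t_n\to t_*$. Choose $x_n$ with
$N_n^{-2/p}|u_{N_n}(t_n,x_n)|>\eta$, and let $v$ be a subsequential limit of
$$
v^n(t,x):=N_n^{-2/p}u(N_n^{-2}t,\,x_n+N_n^{-1}x).
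$$
Then $|P_1v(t_*,0)|\geq\eta$. On the other hand,
$\|P_Lv^n(0)\|_{\Hs}=\|P_{LN_n}u(0)\|_{\Hs}\to0$ for each $L$, so $v(0)=0$. This contradicts
Lemma~\ref{L:zero} and proves the claim.

Now choose $(t_n,N_n)\in E$ with $N_n^{-2}-\frac1n|t_n|\geq\frac12H_{1/n}$. Every $(t,N)\in E$ satisfies
\begin{equation}\label{select}
N^{-2}\leq H_{1/n}+\tfrac1n|t|\leq2N_n^{-2}+\tfrac1n|t-t_n|.
\end{equation}
Choose $x_n$ as before and set
$$
u^n(t,x):=N_n^{-2/p}u(t_n+N_n^{-2}t,\,x_n+N_n^{-1}x).
$$
Then $|P_1u^n(0,0)|>\eta$. By \eqref{select}, $N^{-2/p}\|P_Nu^n(t)\|_\infty\leq\eta$ whenever
$N^{-2}>2+\frac1n|t|$. So any subsequential limit of $u^n$ is nonzero, is non-radiative, and obeys the
inequality in \eqref{small} for all $N\leq\frac12$. It remains to apply \eqref{sym} with $\lambda=2$.
\end{proof}

\section{Finite mass}\label{S:mass}

From now on, $u$ is a non-radiative weak solution obeying \eqref{small}, and spacetime norms are taken
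over $\R\times\R^d$. Sending $t_0\to\pm\infty$ in \eqref{duhamel} gives
\begin{equation}\label{nowaste}
u_N(t)=\lim_{T\to\pm\infty}i\int_t^T\kappa(\tau)e^{i(t-\tau)\Delta}P_NF(u(\tau))\,d\tau
\qquad\text{weakly in }L^2.
\end{equation}

\begin{proposition}[A better Lebesgue exponent]\label{P:lebesgue}
If $\eta=\eta(d,p,M)$ is small enough, then $\sum_N\|u_N\|_{L^\infty_tL^b_x}<\infty$ for all
$b<\frac{dp}2$ sufficiently close to $\frac{dp}2$.
\end{proposition}

\begin{proof}
For $0\leq\nu\leq\frac d2$, define $r(\nu)$ and the scale-invariant quantity $A_\nu$ by
$$
\tfrac1{r(\nu)}=\tfrac12-\tfrac\nu d,\qquad A_\nu(N):=N^{s-\nu}\|u_N\|_{L^\infty_tL^{r(\nu)}_x}.
$$
Then $r(s)=\frac{dp}2$, and \eqref{small} says that $A_{d/2}(N)\leq\eta$ for $N\leq1$. Bernstein's and
H\"older's inequalities give
\begin{equation}\label{compare}
A_\nu\lesssim A_0\lesssim1\qquad\text{and}\qquad A_\nu\lesssim A_\mu^{\min\{1,\nu/\mu\}}
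\qquad(0<\mu,\nu\leq\tfrac d2).
\end{equation}
Fix $\gamma\in(0,1)$ so close to $1$ that
$$
1+2\theta:=\tfrac{2sp}d+\tfrac\gamma{2-\gamma}>1,
$$
and put $B(K):=\sup_{N\leq K}A_{2-\gamma}(N)$ for real $K>0$. We will show that $B$ obeys a superlinear
inequality.

Let $\frac1a=\frac2d+\frac1{r(\gamma)}$. Then $a'=r(2-\gamma)$ and $\frac da-\frac d2=2-\gamma>1$. Since
$\int_0^\infty\min\{N^2,\tau^{-1}\}^{2-\gamma}d\tau\sim N^{2-2\gamma}$, \eqref{nowaste} and
\eqref{dispersive} yield
\begin{equation}\label{single}
A_{2-\gamma}(N)\lesssim N^{s-\gamma}\|P_NF(u)\|_{L^\infty_tL^a_x}.
\end{equation}
Let $v=u_{\leq K'}$, where $K'$ is the power of $2$ in $(\frac K4,\frac K2]$, so that $v_L=0$ for $L>K$.
By \eqref{compare}, $\beta(v(t))\lesssim B(K)$. Using \eqref{refined1} and \eqref{compare}, we find that
at each time
$$
\|v\|_{dp/2}^p\lesssim B(K)^{\frac{2sp}d}\qquad\text{and}\qquad
\sup_LL^{s-\gamma}\|v_L\|_{r(\gamma)}\lesssim B(K)^{\frac\gamma{2-\gamma}}.
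$$
Thus \eqref{besov} gives $N^{s-\gamma}\|P_NF(v)\|_a\lesssim B(K)^{1+2\theta}$. By H\"older's inequality,
$$
\|F(u)-F(v)\|_a\lesssim\|u\|_{dp/2}^p\|u_{>K'}\|_{r(\gamma)}\lesssim K^{\gamma-s}.
$$
Insert these two bounds into \eqref{single} and take the supremum over $N\leq K^{1+\theta}$. This gives
\begin{equation}\label{superlinear}
B(K^{1+\theta})\leq CB(K)^{1+2\theta}+CK^{\theta(s-\gamma)},\qquad C=C(d,p,M).
\end{equation}

Let $c=\frac{\theta(s-\gamma)}{1+2\theta}$ and fix $K_0\in(0,1)$ with $2CK_0^{c\theta}\leq1$. If
$K\leq K_0$ and $B(K)\leq K^c$, then \eqref{superlinear} shows that
$$
B(K^{1+\theta})\leq2CK^{c(1+2\theta)}\leq(K^{1+\theta})^c.
$$
By \eqref{small} and \eqref{compare}, $B(K_0)\leq K_0^c$ once $\eta$ is small in terms of $d,p,M$. By
induction, $B(K)\leq K^c$ for $K=K_0^{(1+\theta)^n}$ and all $n\geq0$. As $B$ is nondecreasing and
bounded, $B(K)\lesssim K^{c/(1+\theta)}$ for all $K>0$.

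Finally, put $c'=\frac c{2(1+\theta)}$. For $1\leq\nu<s$, \eqref{compare} gives
$A_\nu\lesssim A_{2-\gamma}^{1/2}$, and hence
$$
\|u_N\|_{L^\infty_tL^{r(\nu)}_x}=N^{\nu-s}A_\nu(N)\lesssim N^{\nu-s}\min\{1,N^{c'}\}.
$$
This is summable when $s-\nu<c'$.
\end{proof}

Fix such an $\eta$, and fix $b>2$ as in the proposition with $\eps:=\frac{dp}b-2\in(0,\frac12)$. Define
$a$ by
$$
\tfrac1a=\tfrac pb+\tfrac12=\tfrac12+\tfrac{2+\eps}d.
$$
Then $1<a<2$, because $d\geq5$.

\begin{proposition}[Finite mass]\label{P:mass}
We have $\sum_N\|u_N\|_{L^\infty_tL^2_x}<\infty$, and $\|u(t)\|_2$ is constant.
\end{proposition}

\begin{proof}
Let $g_N(t)=\|P_NF(u(t))\|_a$, which is bounded in $t$ by \eqref{besov}. Pair the forward formula in
\eqref{nowaste} with the backward one, taking the two weak limits one after the other. By
\eqref{dispersive},
\begin{equation}\label{double}
\|u_N(t)\|_2^2\lesssim\int_0^\infty\!\!\int_0^\infty
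\min\Bigl\{N^2,\frac1{\tau+\tau'}\Bigr\}^{2+\eps}g_N(t+\tau)\,g_N(t-\tau')\,d\tau\,d\tau'.
\end{equation}
The kernel has integral comparable to $N^{2\eps}$. So \eqref{gain} holds with $I=\R$, and
Lemma~\ref{L:descent} applies.
\end{proof}

\section{The Liouville theorem}\label{S:liouville}

The defocusing sign is used only in the next lemma. We include the standard proof in order to show that
it needs nothing beyond \eqref{laws}.

\begin{lemma}[Interaction Morawetz, \cite{CKSTT-interact}]\label{L:morawetz}
Every weak solution $u\in L^\infty_tL^2_x$ obeys
$$
\int_\R\iint\frac{\rho(t,x)\rho(t,y)}{\langle x-y\rangle^3}\,dx\,dy\,dt<\infty.
$$
\end{lemma}

\begin{proof}
By interpolation, $\rho,j,T,\Pi\in L^\infty_tL^1_x$. The weight $\omega(x)=\langle x\rangle$ is even and
convex, its derivatives of positive order are bounded, and
$$
-\Delta^2\omega=(d-1)(d-3)\langle x\rangle^{-3}+6(d-3)\langle x\rangle^{-5}+15\langle x\rangle^{-7}
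\geq\langle x\rangle^{-3}.
$$
The function $\mathcal M(t)=\iint\partial_k\omega(x-y)\,j_k(x)\rho(y)\,dx\,dy$ is bounded. By
\eqref{laws},
\begin{align*}
\mathcal M'(t)&=\iint\partial_k\partial_l\omega(x-y)\bigl[T_{kl}(x)\rho(y)-j_k(x)j_l(y)\bigr]\,dx\,dy\\
&\quad+\iint\bigl[\Delta\omega(x-y)\,\Pi(x)-\Delta^2\omega(x-y)\,\rho(x)\bigr]\rho(y)\,dx\,dy.
\end{align*}
To justify this, mollify the four densities in $x$. That preserves the linear relations \eqref{laws} and
makes $\rho$ and $j$ Lipschitz maps from $\R$ to $L^1$. Then integrate in time and remove the mollifier
by dominated convergence.

For $e\in\R^d$ we have $|e\cdot j|^2\leq\rho\,T_{kl}e_ke_l$, and therefore
$$
2\,(e\cdot j(x))\,(e\cdot j(y))\leq\bigl[T_{kl}(x)\rho(y)+T_{kl}(y)\rho(x)\bigr]e_ke_l.
$$
Symmetrizing in $x,y$ and diagonalizing the Hessian of $\omega$, we see that the first integral in
$\mathcal M'$ is nonnegative. So is the term containing $\Pi$. Integrating in time proves the lemma.
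\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:liouville}]
We keep the notation of Section~\ref{S:mass}. By Proposition~\ref{P:mass}, Lemma~\ref{L:morawetz} applies
to $u$. The Cauchy--Schwarz inequality gives
$|u_N(t,z)|^2\lesssim_N\int\langle x-z\rangle^{-3}\rho(t,x)\,dx$. Square this and use
$\langle x-y\rangle\lesssim\langle x-z\rangle\langle y-z\rangle$ to obtain
$$
\int_\R\|u_N(t)\|_\infty^4\,dt<\infty.
$$
Since $t\mapsto\|u_N(t)\|_\infty$ is Lipschitz, it tends to zero as $t\to\infty$. By interpolation with
$L^2$, so does $\|u_N(t)\|_b$. Proposition~\ref{P:lebesgue} allows us to sum over $N$, so
$\|u(t)\|_b\to0$.

It follows that $g_N(t)\lesssim\|u(t)\|_b^p\|u(t)\|_2\to0$. Dominated convergence in \eqref{double} now
shows that $\|u_N(t)\|_2\to0$ for each $N$. By Proposition~\ref{P:mass} we may again sum over $N$, so
$\|u(t)\|_2\to0$ as $t\to\infty$. The mass is constant, and therefore $u=0$.
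\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\end{document}
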